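\documentclass[11pt]{amsart}
\usepackage[a4paper,text={147mm,230mm},centering]{geometry}
\usepackage{amsmath,amssymb}
\usepackage{hyperref}

\def\Z{\mathbb{Z}}
\def\Q{\mathbb{Q}}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}

\begin{document}

\title[Square roots of monodromies and Miyazaki knots]
{On square roots of monodromies and rational sliceness of Miyazaki knots}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the theorem of Kim and Wu that a fibered,
$-$amphicheiral knot with irreducible Alexander polynomial is
$\Z[\frac12]$-slice. The proof finds an orientation reversing square root of a
monodromy inside a cyclic group of mapping classes, and it uses no hyperbolic
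3-manifolds.
\end{abstract}

\maketitle

\section{Introduction}

A knot in $S^3$ is \emph{slice} when it is the boundary of a properly embedded
disk in the 4-ball.\footnote{We work in the smooth category.} Fox's
slice-ribbon conjecture predicts that such a disk can always be chosen without
local maxima. Miyazaki \cite{Miy94} produced test cases for the conjecture by
showing that the $(2n,1)$-cables of the following knots are not ribbon.

\begin{definition}
A knot $K$ is \emph{$-$amphicheiral} if some orientation reversing
diffeomorphism of $S^3$ carries $K$ to itself with the opposite orientation. We
call a non-trivial knot \emph{Miyazaki} if it is fibered and $-$amphicheiral
and its Alexander polynomial $\Delta_K(t)$ is irreducible.
\end{definition}

One reason why it is hard to decide whether these cables are slice is that
Miyazaki knots, and hence the cables, bound disks in rational homology balls.

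\begin{definition}
Let $R$ be a subring of $\Q$. A knot is \emph{$R$-slice} if it bounds a
properly embedded disk in a compact oriented 4-manifold $W$ with
$\partial W=S^3$ and $\widetilde H_*(W;R)=0$. A $\Q$-slice knot is also called
\emph{rationally slice}.
\end{definition}

We give a new proof of the main result of Kim and Wu.\footnote{Statements of
\cite{KW18} are numbered as in the arXiv version of April 2016. The results of
that paper on $\nu^+$ are proved independently of this theorem, and we do not
discuss them.}

\begin{theorem}[{\cite[Theorem 1.5]{KW18}}]\label{main}
Every Miyazaki knot is $\Z[\frac12]$-slice, and therefore rationally slice.
\end{theorem}

The idea is as follows. The symmetry of the knot gives an orientation reversing
mapping class $g$ of the fiber which commutes with the monodromy $h$. If $h$ is
periodic or pseudo-Anosov, the group $\langle g,h\rangle$ turns out to be
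cyclic, so $h$ is a square. The square root reverses orientation, and the
twisted $I$-bundle over its mapping torus gives the homology ball. In general,
the fiber consists of a planar surface and parallel fibers of a companion of
this special kind, and we cap off the planar surface with slice disks for the
companion.

\begin{remark}
The proof in \cite{KW18} is an induction on genus. It starts from the
classification of genus one fibered knots and uses Thurston's hyperbolization
theorem to separate torus, hyperbolic and satellite knots. We need none of
this, and each of the three remaining steps becomes simpler.
\begin{enumerate}
\item For hyperbolic knots, Kim and Wu quote Kawauchi's theorem \cite{Kaw79}
that the symmetry can be chosen to be an involution, which rests on Mostow
rigidity. We replace it with an argument about an abelian group on two
generators (Lemma \ref{lemma:root}). Torus knots need no separate treatment.
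\item For satellites, they use two theorems of Hartley on symmetries of
satellites and patterns, two results of Hirasawa, Murasugi and Silver on
fibered patterns, and a primeness argument. We instead locate the innermost
companion in one step, from two invariant subspaces of the homology of the
fiber (Lemma \ref{lemma:companion}). Patterns do not appear.
\item They obtain the homology of the $I$-bundle one prime at a time from
computations in \cite{Kaw09}. For us it is read off from one Wang sequence
(Lemma \ref{lemma:ball}).
\end{enumerate}
The results we quote are the classical facts (F1)--(F5) of Section
\ref{section:prelim}. None of them concerns amphicheirality or concordance.

Di Prisa, Lee and \c{S}avk \cite{DLS25} have since proved that all
$-$amphicheiral knots are rationally slice, and that in the fibered case the
symmetry can be chosen to be an involution. This gives a second proof of
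Theorem \ref{main}. Their work relies on geometrization, on a study of actions
on companionship graphs of links, and on an induction involving the Gromov
norm. We do not recover their more general results.
\end{remark}

\begin{remark}
Several ingredients are borrowed. The plan of passing to a Miyazaki companion
is due to Kim and Wu. The 4-manifold in Lemma \ref{lemma:ball} is Kawauchi's
\cite{Kaw09}; see also Levine \cite{Lev23}. The use of invariant subspaces in
Lemma \ref{lemma:companion} is modeled on the homological criterion of Casson
and Bleiler \cite[Lemma 5.1]{CB88}. It is known that the Smith conjecture rules
out orientation preserving roots of a monodromy
\cite[Corollary 6.4.1]{Gra14}. The conclusion of Lemma \ref{lemma:root} is
essentially Kawauchi's involution expressed on the fiber. What is new, to our
knowledge, is its proof by a cyclic group, and the resulting proof of Theorem
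\ref{main}.
\end{remark}

Section \ref{section:prelim} fixes notation and states the facts we quote.
Section \ref{section:proof} contains the whole proof, and Section
\ref{section:examples} illustrates it with two examples.

\section{Preliminaries on fibered knots}\label{section:prelim}

Let $K$ be a non-trivial fibered knot with exterior $E$ and fiber $F$. Identify
$\partial F$ with the unit circle in $\mathbb{C}$ and take $p=1$ as base point.
Let $G$ be the group of diffeomorphisms of $F$ whose restriction to
$\partial F$ is $z\mapsto z$ or $z\mapsto\bar z$, modulo isotopy rel
$\partial F$. The orientation preserving classes form the usual mapping class
group $G^+$, which has index two in $G$. Let $\delta\in G^+$ be the Dehn twist
along the boundary. Note that $g\delta g^{-1}=\delta^{-1}$ for every
$g\in G\setminus G^+$.

The exterior $E$ is the mapping torus of the monodromy $h\in G^+$. The loop
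$\mu$ swept out by $p$ is a meridian, and $\lambda=\partial F$ is a longitude.
The group $\pi_1(F,p)$ is the commutator subgroup of $\pi_1(E,p)$, and we
orient $\mu$ so that $h$ acts on it as conjugation by $\mu$. The intersection
form on $H_1(F;\Q)$ is non-degenerate, and $\Delta_K(t)$ is the characteristic
polynomial of $h_*$ on this space. So if $\Delta_K(t)$ is irreducible, then
\begin{equation}\label{eq:irr}\tag{$*$}
\text{the only $h_*$-invariant subspaces of $H_1(F;\Q)$ are $0$ and
$H_1(F;\Q)$.}
\end{equation}

An orientation reversing diffeomorphism of $S^3$ negates linking numbers. Hence
$K$ is $-$amphicheiral exactly when there is such a diffeomorphism $f$ which
preserves $E$ and acts trivially on $H_1(E;\Z)$. After an isotopy, $f$ fixes
$p$, and then $f_*(\mu)=\mu$ and $f_*(\lambda)=\lambda^{-1}$.

Here are the facts that we quote.
\begin{itemize}
\item[(F1)] (Dehn--Nielsen--Baer.) The action on $\pi_1(F,p)$ identifies $G$
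with the group of automorphisms sending $\lambda$ to $\lambda^{\pm1}$, and
$G^+$ with the subgroup fixing $\lambda$. See
\cite[Theorem 8.8 and Proposition 3.19]{FM12}.

\item[(F2)] The group $G^+$ is torsion free, and its elements that are freely
isotopic to the identity are the powers of $\delta$
\cite[Corollary 7.3 and Proposition 3.19]{FM12}.

\item[(F3)] (McCarthy.) A pseudo-Anosov element of $G^+/\langle\delta\rangle$
generates a subgroup of finite index in its centralizer. See \cite{McC94} or
\cite[Lemma 8.13]{Iva92}.

\item[(F4)] (JSJ and Nielsen--Thurston decompositions.) The union $T$ of the
JSJ tori of $E$ is unique up to isotopy. We can choose $T$ and a representative
of $h$ so that $T$ is the mapping torus of $h$ on an invariant, possibly empty,
family $\Gamma$ of disjoint essential simple closed curves in $F$. The first
return map of $h$ to each piece of $F$ cut along $\Gamma$ is freely isotopic to
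a periodic or pseudo-Anosov map. See \cite[Sections 1.6 and 1.10]{AFW15} and
\cite[Chapter 13]{FM12}.

\item[(F5)] (Waldhausen \cite{Wal69}.) A non-trivial knot is never the fixed
set of a smooth involution of $S^3$.
\end{itemize}

We call $K$ \emph{simple} if $h$ itself is freely isotopic to a periodic or
pseudo-Anosov map.

\section{Miyazaki knots are \texorpdfstring{$\Z[\frac12]$}{Z[1/2]}-slice}
\label{section:proof}

We first explain how a square root of the monodromy gives a slice disk.

\begin{lemma}\label{lemma:ball}
Suppose that the monodromy of a fibered knot $K$ satisfies $h=r^2$ for some
$r\in G\setminus G^+$. Then $K$ is $\Z[\frac12]$-slice.
\end{lemma}

\begin{proof}
Cap off $F$ with a disk to get a closed surface $\widehat F$, extend $r$ over
the disk, and let $M_r$ be the mapping torus of the extension. The orientation
double cover of $M_r$ is the mapping torus of $r^2$, which is the 0-surgery $M$
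on $K$. The mapping cylinder $Z$ of $M\to M_r$ is therefore an orientable
4-manifold with $\partial Z=M$, and it deformation retracts to $M_r$.

On $H_1(\widehat F;\Z)$ the map $r_*-1$ is invertible, since
$(r_*-1)(r_*+1)=h_*-1$ has determinant $\Delta_K(1)=\pm1$. On
$H_2(\widehat F;\Z)$ it is multiplication by $-2$. The Wang sequence gives
\[
H_1(Z;\Z)=\Z,\qquad H_2(Z;\Z)=\Z_2,\qquad H_i(Z;\Z)=0\quad(i\geq3),
\]
where the first isomorphism is induced by the fibration $M_r\to S^1$.

Attach a 2-handle to $Z$ along the core of the surgery solid torus in $M$,
framed so as to undo the surgery. The resulting manifold $W$ has boundary
$S^3$, and the cocore of the handle is a disk bounded by $K$. The attaching
circle meets each fiber of $M$ once, so it represents $\pm2\in H_1(Z;\Z)$. Thus
$H_1(W;\Z)\cong H_2(W;\Z)\cong\Z_2$ and the higher groups vanish, so $W$ is a
$\Z[\frac12]$-homology ball.
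\end{proof}

The next lemma is the main point of the proof.

\begin{lemma}\label{lemma:root}
Suppose that $K$ is a simple Miyazaki knot. Then $h=r^2$ for some
$r\in G\setminus G^+$.
\end{lemma}

\begin{proof}
Take $f$ as in Section \ref{section:prelim}, and let $g$ be the restriction of
$f_*$ to the commutator subgroup $\pi_1(F,p)$. Since
$f_*(\lambda)=\lambda^{-1}$, we have $g\in G\setminus G^+$ by (F1). Since
$f_*(\mu)=\mu$, we have $gh=hg$. We show that the abelian group
$A=\langle g,h\rangle$ is cyclic.

\emph{The rank of $A$ is at most one.} There is a relation
\[
g^ah^b=\delta^c\qquad\text{with }(a,b)\neq(0,0).
\]
In the periodic case this follows from (F2), with $a=0$. In the pseudo-Anosov
case it follows from (F3), as $g^2\in G^+$ commutes with $h$. Conjugation by
$g$ fixes the left side and inverts the right side. So $\delta^{2c}=1$, and
(F2) gives $g^ah^b=\delta^c=1$.

\emph{The group $A$ is torsion free.} Suppose that $s\in A$ has finite order
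and $s\neq1$. As $G^+$ is torsion free, $s\notin G^+$ and $s^2=1$. Then
$H_1(F;\Q)$ is the sum of the $(\pm1)$-eigenspaces of $s_*$. These are
$h_*$-invariant, so $s_*=\pm1$ by \eqref{eq:irr}. But $\pm1$ preserves the
intersection form, whereas the orientation reversing map $s$ negates it. This
is a contradiction.

Hence $A$ is generated by one element $\rho$. It reverses orientation because
$g$ does, so $h=\rho^{2m}$ for some $m$. Put $r=\rho^m$. If $r$ were in $G^+$,
then the open book $(F,r^2)$, which is $S^3$ with binding $K$, would be the
double cover of the open book $(F,r)$ branched along the binding. The covering
involution would have fixed set $K$, contrary to (F5). So $r\notin G^+$.
\end{proof}

The last lemma reduces the general case to the simple one.

\begin{lemma}\label{lemma:companion}
Suppose that $K$ is a Miyazaki knot which is not simple. Then there are a
simple Miyazaki knot $J$ and a connected planar surface $P\subset F$ whose
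boundary consists of $\partial F$ and $w\geq1$ parallel $0$-framed longitudes
of $J$.
\end{lemma}

We deduce the theorem before proving this lemma.

\begin{proof}[Proof of Theorem \ref{main}]
By Lemmas \ref{lemma:ball} and \ref{lemma:root}, simple Miyazaki knots are
$\Z[\frac12]$-slice. If $K$ is not simple, take $J$ and $P$ from Lemma
\ref{lemma:companion}, and let $D$ be a slice disk for $J$ in a
$\Z[\frac12]$-homology ball $W$. Disjoint disks in a rational homology ball
have boundaries with linking number zero. So the $w$ longitudes in $\partial P$
bound $w$ disjoint parallel copies of $D$. Add a collar $S^3\times[0,1]$ to
$W$, and embed $P$ in it as the graph of a function which is $0$ exactly on
these longitudes and $1$ exactly on $\partial F$. Since $P$ is connected and
planar, its union with the copies of $D$ is an embedded disk. Its boundary
$\partial F$ is isotopic to $K$.
\end{proof}

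\begin{proof}[Proof of Lemma \ref{lemma:companion}]
Take $\Gamma$ and $T$ as in (F4). They are non-empty because $K$ is not simple.
The curves of $\Gamma$ span an $h_*$-invariant subspace of $H_1(F;\Q)$ on which
the intersection form vanishes. By \eqref{eq:irr} this subspace is zero. So
every curve of $\Gamma$ separates $F$, and the dual graph of $\Gamma$ is a
tree. We root it at the piece containing $\partial F$, which $h$ preserves.

Let $S_1$ be a piece at maximal distance from the root, and let
$S_1,\dots,S_w$ be its orbit under $h$. These pieces are disjoint. Each is
bounded by a single essential curve, and so has positive genus. The subspace
$\bigoplus_i H_1(S_i;\Q)$ is non-zero and invariant, so \eqref{eq:irr} gives
\begin{equation}\label{eq:sum}\tag{$**$}
H_1(F;\Q)=H_1(S_1;\Q)\oplus\dots\oplus H_1(S_w;\Q).
\end{equation}
Therefore the connected surface
$P=F\setminus\bigcup_i\operatorname{int}S_i$ is planar. In particular, no other
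piece has positive genus, so the $S_i$ are the only pieces at maximal distance
from the root.

Let $N\subset E$ be the mapping torus of $h$ on $\bigcup_iS_i$. It fibers over
the circle with fiber $S_1$ and monodromy $h^w|_{S_1}$. Its boundary is a
torus, and it is not a solid torus since $\pi_1(S_1)$ is non-abelian. Every
torus in $S^3$ bounds a solid torus on at least one side, so $N$ is the
exterior of a non-trivial fibered knot $J$. The curves $\partial S_i$ bound
fibers of $N$, so they are parallel 0-framed longitudes of $J$. The knot $J$ is
simple by (F4). Since $h_*$ permutes the summands of \eqref{eq:sum} cyclically,
$\Delta_K(t)=\Delta_J(t^w)$, and hence $\Delta_J(t)$ is irreducible.

Finally, take $f$ as in Section \ref{section:prelim}. By (F4) we may assume
that $f(T)=T$. The dual graph of $T$ is the quotient of our rooted tree by $h$,
so $N$ is the only JSJ piece at maximal distance from $\partial E$. Thus
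$f(N)=N$. The map $H_1(N;\Z)\to H_1(E;\Z)$ is multiplication by $w$ on $\Z$,
and so is injective. As $f$ acts trivially on $H_1(E;\Z)$, it acts trivially on
$H_1(N;\Z)$. Hence $J$ is $-$amphicheiral, and so it is Miyazaki.
\end{proof}

\section{Examples}\label{section:examples}

\begin{example}\label{example:eight}
For the figure-eight knot, $\widehat F$ is a torus, and on its homology the
relation $h=r^2$ is the familiar identity
\[
\begin{pmatrix}2&1\\1&1\end{pmatrix}=\begin{pmatrix}1&1\\1&0\end{pmatrix}^{2}.
\]
The ball $W$ is the twisted $I$-bundle over a non-orientable torus bundle, with
one 2-handle attached. The same square root appears in Agol and Ren's
discussion of the $(2,1)$-cable of this knot \cite{AR26}.
\end{example}

\begin{example}
Kim and Wu \cite[Proposition 4.1]{KW18} construct Miyazaki satellites of the
figure-eight knot from closed braids on $w=5^k$ strands, in which each standard
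generator or its inverse occurs exactly once. Such a closed braid bounds a
disk, made of $w$ disks and $w-1$ bands, which meets the braid axis $w$ times.
Removing a neighborhood of the axis leaves the planar surface $P$ of Lemma
\ref{lemma:companion}. So all of these knots bound disks in the ball of Example
\ref{example:eight}.
\end{example}

\end{document}
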